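\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\calA}{{\mathcal A}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\qed}{\hfill$\dashv$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Lusin sequences, Sierpi\'nski sets, and finite colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Abraham and Shelah: under $CH$ some
inseparable sequence has no Lusin subsequence, and under Martin's Axiom
with $\neg CH$ each inseparable sequence splits into countably many Lusin*
subsequences. The example is any almost disjoint Sierpi\'nski set in a
suitable product space. The partition comes from a single poset of finite
colorings.
\end{abstract}

\section{Preface}

We identify a natural number $n$ with $\{0,\dots,n-1\}$. The notation
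$A\subseteq^* B$ means that $A\setminus B$ is finite, and two sets are
{\em almost disjoint} when their intersection is finite. Consider a sequence
$\calA=\langle A_\alpha\mid\alpha<\omega_1\rangle$ of infinite, pairwise
almost disjoint subsets of $\omega$. (Subsequences, too, will always have
length $\omega_1$.) A set $B\subseteq\omega$ {\em separates} $\calA$ if
$A_\alpha\subseteq^* B$ for uncountably many $\alpha$ and
$A_\alpha\subseteq^*\omega\setminus B$ for uncountably many $\alpha$. When
no set separates it, $\calA$ is {\em inseparable}. It is a {\em Lusin}
sequence when all the sets
\[ \{\beta<\alpha\mid A_\alpha\cap A_\beta\subseteq n\}
   \qquad(\alpha<\omega_1,\ n<\omega) \]
are finite, and a {\em Lusin*} sequence when all the sets
\[ \{\beta<\alpha : |A_\alpha\cap A_\beta|<n\}
   \qquad(\alpha<\omega_1,\ n<\omega) \]
are finite.

Lusin sequences exist in $ZFC$ and are inseparable \cite{L}. Abraham and
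Shelah \cite{AS} showed that $ZFC$ does not decide whether every inseparable
sequence contains one.

\begin{theorem}[Abraham and Shelah]
(1) Under $CH$, some inseparable sequence has no Lusin subsequence.
(2) Under Martin's Axiom and $\neg CH$, every inseparable sequence can be
partitioned into countably many Lusin* subsequences.
\end{theorem}

The closest other work is that of Roitman and Soukup \cite{RS}, whose
``near-Luzin'' families are the inseparable ones. They obtain the conclusion
of (1) from the stick principle, a weakening of $CH$. Both earlier
constructions build each term by a diagonalization that must reconcile
inseparability with the failure of Lusin's property. In \cite{AS} this takes
an auxiliary poset, two types of conditions, and an elementary substructure.
In \cite{RS} it takes ``fat'' subsets of $\omega\times\omega$ and
accumulation points in $(\omega+1)^\omega$.

The proof below needs no such diagonalization. We choose a measure for which
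each requirement fails only on a null set, so that there is nothing to
reconcile. The ingredients are classical: Sierpi\'nski's construction
\cite{S} of an uncountable set that meets every null set countably, and the
Borel--Cantelli estimate which shows that a random function is eventually
different from a given one. We have not seen them applied to this problem.

For (2) the simplification is more modest. Both \cite{AS} and \cite{RS} force
one subsequence (Lusin* and Lusin, respectively), and \cite{AS} then gets the
decomposition by a further use of Martin's Axiom, through finite powers of
the poset. We force the partition directly with finite colorings, as is done
in specializing an Aronszajn tree \cite{BMR}. The ordering is adapted from
\cite{AS}, and the thinning argument for the chain condition is common to
both papers. Lemma~\ref{common}, which replaces the elementary submodel and
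the case analysis of \cite{AS}, is essentially Sublemma~1.3.1 of \cite{RS};
we include its proof.

\section{Proofs}

\subsection{$CH$: an almost disjoint Sierpi\'nski set}

Let $I_k=\{m\mid 2^k\leq m<2^{k+1}\}$ for $k<\omega$. A {\em selector} is a
set formed by taking one point from each $I_k$. Let $\mu$ be the product
probability measure on the selectors, under which these points are chosen
uniformly and independently. A random selector $X$ agrees on $I_k$ with a
fixed selector $A$ with probability $2^{-k}$. Hence
\begin{equation}\label{estimate}
 \mu\{X\mid X\cap A\not\subseteq 2^n\}\ \leq\ \sum_{k\geq n}2^{-k}
 \ =\ 2^{1-n}.
\end{equation}

Our example is any sequence $\calA=\langle A_\alpha\mid\alpha<\omega_1\rangle$
of pairwise almost disjoint selectors with Sierpi\'nski's property:
\begin{equation}\label{sierpinski}
 \mbox{each null set contains $A_\alpha$ for only countably many $\alpha$.}
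\end{equation}
We first check that this suffices, and then construct such a sequence.

\begin{claim}
$\calA$ is inseparable.
\end{claim}
{\bf Proof.}
Let $B\subseteq\omega$. One of $B$ and $\omega\setminus B$, call it $C$,
contains at most half of $I_k$ for infinitely many $k$. By independence,
$\{X\mid X\setminus n\subseteq C\}$ is null for each $n$. So
$\{X\mid X\subseteq^* C\}$ is null, and by property (\ref{sierpinski}) only
countably many $A_\alpha$ belong to it. Thus $B$ does not separate $\calA$.
\qed

\begin{claim}
$\calA$ has no Lusin subsequence, even if reordering is allowed.
\end{claim}
{\bf Proof.}
Suppose that $\langle B_i\mid i<\omega_1\rangle$ is a Lusin sequence of
distinct terms of $\calA$. For $n<\omega$ put
\[ E_n=\bigcup_{l<\omega}\ \bigcap_{l\leq j<\omega}
        \{X\mid X\cap B_j\not\subseteq 2^n\}. \]
The union is increasing, so $\mu(E_n)\leq 2^{1-n}$ by inequality
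(\ref{estimate}). Hence $\bigcap_n E_n$ is null. But Lusin's property puts
every $B_i$ with $i\geq\omega$ into every $E_n$, contrary to property
(\ref{sierpinski}).
\qed

For the construction, use $CH$ to list the Borel null sets as
$\langle N_\xi\mid\xi<\omega_1\rangle$. By inequality (\ref{estimate}),
almost every selector is almost disjoint from a given one. So at stage
$\alpha<\omega_1$ almost every selector lies outside
$\bigcup_{\xi<\alpha}N_\xi$ and is almost disjoint from all $A_\beta$ with
$\beta<\alpha$. Let $A_\alpha$ be such a selector. Every null set is included
in some $N_\xi$, and then contains no $A_\alpha$ with $\alpha>\xi$. This
proves part (1) of the theorem.

\medskip\noindent
{\bf Remark.}
The existence of a Sierpi\'nski set in the Cantor space can replace $CH$.
Indeed, coding a point of $I_k$ by $k$ coin tosses turns it into a
Sierpi\'nski set $S$ of selectors. The $A_\alpha$ can then be chosen from
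$S$, since almost disjointness excludes only countably many members of $S$ at
each stage.

\subsection{Martin's Axiom: a coloring with Lusin* classes}

Now suppose that Martin's Axiom and $\neg CH$ hold, and fix an inseparable
$\calA=\langle A_\alpha\mid\alpha<\omega_1\rangle$. Let $Q$ consist of the
finite partial functions from $\omega_1$ to $\omega$, whose values we call
colors. Write $p\leq q$ ($q$ {\em extends} $p$) if $p\subseteq q$ and, for
all $\alpha\in\dom p$ and $\beta\in\dom q\setminus\dom p$,
\begin{equation}\label{order}
 \beta<\alpha\ \ \&\ \ q(\beta)=q(\alpha)
 \quad\Longrightarrow\quad |A_\alpha\cap A_\beta|\geq|p|.
\end{equation}
The relation is transitive because the bound $|p|$ can only grow when $p$ is
extended. Lemma~\ref{ccc} below shows that $Q$ is c.c.c.

For $\alpha<\omega_1$ and $c<\omega$ the set
\[ D_{\alpha,c}=\{p\mid \alpha\in\dom p\mbox{ and }p(\beta)=c
   \mbox{ for some }\beta>\alpha\} \]
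is dense. To see this, give $\alpha$ an unused color if it has none yet, and
then give the color $c$ to an ordinal above the whole domain. Requirement
(\ref{order}) is vacuous at both steps.

Martin's Axiom yields a filter $G$ meeting these $\aleph_1$ dense sets. Then
$f=\bigcup G$ maps $\omega_1$ to $\omega$, and each color class is
uncountable. Given $\alpha$ and $n$, use the directedness of $G$ to find
$p\in G$ with $\alpha\in\dom p$ and $|p|\geq n$. Every $\beta<\omega_1$ is in
the domain of some extension of $p$ in $G$, so (\ref{order}) gives
\[ \{\beta<\alpha : f(\beta)=f(\alpha)\mbox{ and }|A_\alpha\cap A_\beta|<n\}
   \ \subseteq\ \dom p. \]
Thus the color classes partition $\calA$ into countably many Lusin*
subsequences. Only the chain condition remains.

\begin{lemma}\label{common}
For uncountable $U,V\subseteq\omega_1$ there are infinitely many $m$ such
that both $\{\alpha\in U\mid m\in A_\alpha\}$ and
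$\{\alpha\in V\mid m\in A_\alpha\}$ are uncountable.
\end{lemma}
{\bf Proof.}
Let $B$ consist of those $m$ for which the first set is uncountable, and $C$
of those for which the second is. Each $m\in\omega\setminus B$ lies in
$A_\alpha$ for only countably many $\alpha\in U$, so $A_\alpha\subseteq B$
for all but countably many $\alpha\in U$. Likewise $A_\alpha\subseteq C$ for
all but countably many $\alpha\in V$. If $B\cap C$ were finite, $B$ would
separate $\calA$.
\qed

\begin{lemma}\label{ccc}
Every antichain in $Q$ is countable.
\end{lemma}
{\bf Proof.}
Let $p_\xi$, $\xi<\omega_1$, be distinct conditions. By the $\Delta$-system
lemma and thinning out, we may suppose that they have the same size $n$, that
\[ \dom p_\xi=r\cup a_\xi,\qquad r<a_\xi<a_\eta\quad(\xi<\eta<\omega_1), \]
and that they agree on $r$. Here $a<b$ means that every member of $a$ is
below every member of $b$. Write $a_\xi=\{a_\xi(i)\mid i<k\}$, where
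$k=n-|r|$.

We shrink two uncountable sets $K$ and $L$, both initially $\omega_1$, in
finitely many steps. Given $i,j<k$, apply Lemma~\ref{common} to
$\{a_\xi(i)\mid\xi\in K\}$ and $\{a_\eta(j)\mid\eta\in L\}$. It lets us choose
a number $m$ not chosen before, and shrink $K$ and $L$ to uncountable sets
such that
\[ m\in A_{a_\xi(i)}\cap A_{a_\eta(j)}
   \qquad\mbox{for all }\xi\in K,\ \eta\in L. \]
Do this $n$ times for each pair $(i,j)$, and then pick $\xi\in K$ and
$\eta\in L$ with $\xi<\eta$. We have $|A_\alpha\cap A_\beta|\geq n$ for all
$\beta\in a_\xi$ and $\alpha\in a_\eta$.

The function $p_\xi\cup p_\eta$ extends $p_\xi$, because its new ordinals lie
above $\dom p_\xi$. It also extends $p_\eta$: if $\beta\in a_\xi$ and
$\beta<\alpha\in\dom p_\eta$, then $\alpha\in a_\eta$, and so
$|A_\alpha\cap A_\beta|\geq n=|p_\eta|$. Hence $p_\xi$ and $p_\eta$ are
compatible. This proves the lemma, and with it part (2) of the theorem.
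\qed

\end{document}
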